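\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bma}{\bm{a}}
\newcommand{\bmc}{\bm{c}}
\newcommand{\bme}{\bm{e}}
\newcommand{\bms}{\bm{s}}
\newcommand{\bmu}{\bm{u}}
\newcommand{\bmv}{\bm{v}}
\newcommand{\bmx}{\bm{x}}
\newcommand{\bmy}{\bm{y}}
\newcommand{\bmz}{\bm{z}}
\newcommand{\tx}{\tilde{\bm{x}}}
\newcommand{\wt}{\operatorname{wt}}

\title{A Short Proof of the $t\log n+O(1)$ Redundancy Bound for Deletions in the $\ell$-Symbol Read Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye and Ge proved that, for $2\le t\le\ell/2$, there are $q$-ary codes of length $n$ and redundancy $t\log n+O(1)$ that correct $t$ deleted $\ell$-mers in the $\ell$-symbol read channel. Their proof tracks maximal periodic substrings and their overlaps. We give a short, self-contained proof that avoids this analysis. Each symbol is predicted to be the one that most recently followed the same context, and is replaced by the prediction error. This transform is invertible. It turns the errors caused by the deleted $\ell$-mers into deletions of zeros, which a classical power-sum code corrects. For $\ell=2t-1$, a small addition to the argument gives redundancy $(t+1)\log n+O(1)$, improving the previous bound $(2t-1)\log n+O(1)$ for every $t\ge3$.
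\end{abstract}

\section{Introduction}
The $\ell$-symbol read channel presents a sequence to the receiver as the list of its substrings of length $\ell$, called $\ell$-mers. For $\bmz=z_1\cdots z_m$, this list is
$$
\cR_\ell(\bmz)\triangleq\left(z_1\cdots z_\ell,\ z_2\cdots z_{\ell+1},\ \ldots,\ z_{m-\ell+1}\cdots z_m\right).
$$
An adversary removes up to $t$ entries without revealing their positions. The problem is to find a large code whose codewords can still be decoded. The alphabet size $q$ and the parameters $\ell$ and $t$ are fixed, and the code length $n$ grows.

\subsection{Motivation and Related Work}
\subsubsection{\textbf{Deletions of Overlapping Reads}}
Overlapping reads were studied for high-density storage by Cassuto and Blaum \cite{CB11} and by Yaakobi, Bruck and Siegel \cite{YBS16}. Chee and Vu \cite{CV20} treated deletions for $\ell=2$. Motivated by nanopore sequencing, Xie and Chen \cite{XC26} showed that redundancy $t\log n$ is necessary up to an additive constant. They also gave explicit codes with redundancy $t\log n+O(\log\log n)$ for $t\le\min\{(\ell-1)/2,(\ell+2)/3\}$.

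The main theorem of Ye and Ge \cite[Theorem III.2]{YG26} gives efficiently decodable codes with redundancy $t\log n+O(1)$ whenever $2\le t\le\ell/2$. For $\ell=2t-1$ and $t\ge3$, they obtain $(2t-1)\log n+O(1)$ \cite[Theorem III.3]{YG26}.

\subsubsection{\textbf{Deletions of Zeros}}
Codes for errors that insert or delete only one fixed symbol go back to Levenshtein \cite{Lev65}. Dolecek and Anantharam \cite{DA10} corrected $t$ such errors with $t$ power sums. Jain, Farnoud, Schwartz and Bruck \cite{JFSB17} used the difference sequence $(z_j-z_{j-h})_j$ to turn tandem duplications of one fixed length $h$ into insertions of zeros. Lenz, J\"unger and Wachter-Zeh \cite{LJW18} combined these two ideas. Our proof follows the same plan, but it needs a single transform that handles all lengths $h\le t$ at once.

\subsubsection{\textbf{Context Prediction}}
A table that records which symbol last followed each context is a standard device in data compression; see Raita and Teuhola \cite{RT87} and the Predictor protocol \cite{Rand96}. We borrow this device to build the required transform.

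\subsection{Our Contribution}
Theorem~\ref{thm_main} reproves the main theorem of \cite{YG26} with a different syndrome. It holds for every alphabet and every $1\le t\le\ell/2$, and its decoder is efficient. The redundancy is at most $t\log p$, where $p$ is the least prime with $p\ge n+\ell$. The bound in \cite{YG26} is the same expression with $p\ge n+\ell+t$.

The proof has three steps.
\begin{enumerate}
\item Merging the received $\ell$-mers with the largest possible overlaps gives the transmitted sequence with some repeated blocks missing (Lemma~\ref{lem_merge}).
\item On each such block, the predictor makes no error and returns to the state in which it entered the block. So the sequence of prediction errors loses only zeros (Lemma~\ref{lem_loop}).
\item Power sums locate the missing zeros (Lemma~\ref{lem_zeros}).
\end{enumerate}
The first step is a form of an observation in \cite{XC26,YG26}, and the third is due to \cite{DA10}. We prove both for completeness. The second step is our contribution. It also gives redundancy $(t+1)\log n+O(1)$ for $\ell=2t-1$ (Theorem~\ref{thm_boundary}).

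\subsubsection{\textbf{Comparison}}
The constructions in \cite{XC26,YG26} are based on certain maximal periodic substrings, called check patterns. Most of the proof in \cite{YG26} shows that the errors preserve the number, order and minimum periods of these patterns. This requires the Fine--Wilf theorem, a separate family of patterns for each number of restored $\ell$-mers, and arguments that move deletions out of overlaps and check that no pattern is created or destroyed \cite[Lemmas III.1 and III.2, Corollaries III.1 and III.2]{YG26}. Lemma~\ref{lem_loop} replaces all of this. It looks at one deleted block at a time, and it uses neither maximal substrings nor minimum periods.

As in \cite[Theorem III.2]{YG26}, a large code is selected by the pigeonhole principle. We do not revisit the other results of that paper, which concern a sharper constant for $t=1$, sporadic parameters, and encoders.

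\subsection{Organization}
Section~\ref{sec_prelim} fixes the model and proves the two known ingredients. Section~\ref{sec_constructions} introduces the transform and proves both theorems. Section~\ref{sec_conclusion} notes where the method stops.

\section{Preliminary}\label{sec_prelim}
Let $q\ge2$ and $\Sigma_q=\{0,1,\ldots,q-1\}$, with arithmetic on symbols taken modulo $q$. We write $[a,b]=\{a,\ldots,b\}$, $[b]=[1,b]$ and $\bmz_{[a,b]}=z_a\cdots z_b$; all three are empty when the range is empty. The length of $\bmz$ is $|\bmz|$, and its number of nonzero symbols is $\wt(\bmz)$. A sequence has \emph{period} $h$ if any two of its symbols at distance $h$ are equal. Logarithms are to base two.

\subsection{Channel Model}
We use the model of \cite{XC26,YG26}. Fix arbitrary $\bmu,\bmv\in\Sigma_q^\ell$, known to the decoder. A word $\bmx\in\Sigma_q^n$ is sent as $\tx=\bmu\bmx\bmv$, whose positions are numbered from $-\ell+1$ to $n+\ell$. Thus
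$$
\cR_\ell(\tx)=(\bms_0,\ldots,\bms_{n+\ell}),\qquad \bms_i=\tx_{[i-\ell+1,i]}.
$$
The decoder receives a vector $\cR'$ obtained from $\cR_\ell(\tx)$ by deleting at most $t$ entries, where $1\le t<\ell$.

We may assume that $\bms_0=\bmu$ and $\bms_{n+\ell}=\bmv$ survive. Indeed, the decoder can prepend $\bmu$ if $\cR'$ does not start with it, and append $\bmv$ if $\cR'$ does not end with it. The first and last entries can then be regarded as $\bms_0$ and $\bms_{n+\ell}$.

\begin{definition}
A nonempty set $\cC\subseteq\Sigma_q^n$ is an \emph{$\ell$-read $t$-deletion correcting code} if every $\bmx\in\cC$ can be recovered efficiently from every such $\cR'$. Its \emph{redundancy} is $\rho(\cC)=\log(q^n/|\cC|)$.
\end{definition}

\subsection{Auxiliary Results}
\begin{definition}
Let $k\ge0$ and $h\ge1$. An interval $[i+1,i+h]$ is a \emph{$k$-repeat} of $\bmz$, of length $h$, if $\bmz_{[i-h-k+1,i+h]}$ lies within $\bmz$ and has period $h$.
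\end{definition}

In other words, the block in these positions copies the block just before it, and both copies are preceded by the same $k$ symbols.

\begin{lemma}[cf.\ \cite{XC26,YG26}]\label{lem_merge}
Let $k=\ell-1-t$. From $\cR'$ one can compute a sequence $\bmy$ that is obtained from $\tx$ by deleting disjoint $k$-repeats of $\tx$. These repeats lie in $[n+\ell]$ and have total length at most $t$.
\end{lemma}
\begin{IEEEproof}
Start with $\bmy=\bmu$ and scan the adjacent pairs of entries of $\cR'$ from left to right. For each pair, find the least $d\ge1$ such that the last $\ell-d$ symbols of the first entry equal the first $\ell-d$ symbols of the second. Append the last $d$ symbols of the second entry to $\bmy$.

Suppose that the pair is $(\bms_i,\bms_{i+g})$, so that $g-1\le t$ entries were deleted between them. These two $\ell$-mers overlap in $\ell-g\ge0$ positions of $\tx$, so $d\le g$. Put $h=g-d$. Of the positions $[i+1,i+g]$, the procedure copies the last $d$ and omits $[i+1,i+h]$. Since $h\le g-1$, at most $t$ positions are omitted over all pairs.

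The matched string of length $\ell-d$ occurs in $\tx$ ending at position $i$, as a suffix of $\bms_i$. It also occurs ending at position $i+g-d=i+h$, as a prefix of $\bms_{i+g}$. Its length is $\ell-g+h\ge k+h$. Hence $\tilde x_j=\tilde x_{j+h}$ for all $j\in[i-h-k+1,i]$. So the omitted interval, if nonempty, is a $k$-repeat.
\end{IEEEproof}

The \emph{label} of a zero in a sequence $\bme$ is the number of nonzero symbols to its right. For $r\ge1$, let $S_r(\bme)$ be the sum of the $r$-th powers of the labels of all zeros in $\bme$.

\begin{lemma}[cf.\ \cite{DA10}]\label{lem_zeros}
Let $p>t$ be a prime. Suppose that $\bme'$ is obtained from $\bme$ by deleting at most $t$ zeros, each with label less than $p$. Then $\bme$ can be computed from $\bme'$, $|\bme|$ and the residues $S_r(\bme)\bmod p$ for $r\in[t]$.
\end{lemma}
\begin{IEEEproof}
Let $\tau=|\bme|-|\bme'|$, and let $\lambda_1,\ldots,\lambda_\tau$ be the labels of the deleted zeros. Deleting a zero changes no other label. So we know
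$$
P_r\triangleq\lambda_1^r+\cdots+\lambda_\tau^r=S_r(\bme)-S_r(\bme')
$$
modulo $p$ for $r\in[\tau]$. Let $\sigma_r$ be the $r$-th elementary symmetric function of the $\lambda_i$, with $\sigma_0=1$. Since $\tau<p$, Newton's identities $r\sigma_r=\sum_{j=1}^r(-1)^{j-1}\sigma_{r-j}P_j$ determine $\sigma_1,\ldots,\sigma_\tau$ modulo $p$. They therefore determine $\prod_i(X-\lambda_i)\in\mathbb{F}_p[X]$. Testing the $p$ possible roots gives the labels with their multiplicities. For each $i$, insert a zero at a place with exactly $\lambda_i$ nonzero symbols to its right. All such places give the same sequence, so this restores $\bme$.
\end{IEEEproof}

\section{General Constructions}\label{sec_constructions}
We now define a transform under which deleting short repeats amounts to deleting zeros.

\begin{definition}
Let $k\ge0$. The \emph{predictor of order $k$} reads a sequence from left to right. Its \emph{state} consists of a context $\bmc\in\Sigma_q^k$ and a table $M:\Sigma_q^k\to\Sigma_q$, both initially all zero. On reading a symbol $a$, it
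\begin{enumerate}
\item outputs $a-M(\bmc)$;
\item makes the assignment $M(\bmc)\leftarrow a$;
\item replaces $\bmc$ by the last $k$ symbols of $\bmc a$.
\end{enumerate}
Its output on input $\bmz$ is denoted by $\Phi_k(\bmz)$.
\end{definition}

The map $\Phi_k$ preserves length. It can be inverted from left to right, because the current state and the output symbol determine $a$, and hence the next state.

\begin{lemma}\label{lem_loop}
Let $\bmy$ be obtained from $\bmz$ by deleting disjoint $k$-repeats of $\bmz$.
\begin{enumerate}[$(i)$]
\item $\Phi_k(\bmy)$ is obtained from $\Phi_k(\bmz)$ by deleting the same positions.
\item $\Phi_k(\bmz)$ is zero on every $k$-repeat of length at most $k+1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Run the predictor on $\bmz$, and let $\bmc_j$ be the context in which $z_j$ is read. Fix a $k$-repeat $[i+1,i+h]$. By periodicity,
\begin{equation}\label{eq_twice}
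(\bmc_j,z_j)=(\bmc_{j-h},z_{j-h})\quad\text{for } j\in[i+1,i+h],
\qquad\text{and}\qquad \bmc_{i+h+1}=\bmc_{i+1}.
\end{equation}

(i) By \eqref{eq_twice}, the predictor performs the same list of assignments on $[i+1,i+h]$ as it has just performed on $[i-h+1,i]$. After either pass, each entry addressed by the list holds the last value that the list assigns to it, and the other entries are untouched. The context is also the same after both passes. Thus the predictor leaves the repeat in the state in which it entered. Skipping repeats therefore does not change the state in which any remaining symbol is read, and so does not change the output for that symbol.

(ii) In a sequence with period $h$, every $h$ consecutive symbols have the same sum. So each symbol is determined by the $h-1$ symbols before it. If $h-1\le k$, it follows that $\bmc_j$ determines $z_j$ as $j$ ranges over $[i-h+1,i+h]$. On this range, all assignments to a given entry thus write the same value. For $j\in[i+1,i+h]$, the entry $M(\bmc_j)$ was set to $z_j$ at position $j-h$, by \eqref{eq_twice}. It still holds $z_j$ when position $j$ is read, so the output there is $0$.
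\end{IEEEproof}

For example, take $q=2$, $k=1$ and $\bmz=11\underline{1}01\underline{01}1$. The underlined blocks are $1$-repeats, and they belong to the overlapping periodic substrings $111$ and $10101$. We have $\Phi_1(\bmz)=11\underline{0}10\underline{00}1$. Deleting both blocks gives $\bmy=11011$ and $\Phi_1(\bmy)=11101$.

\subsection{The Case $\ell\ge2t$}
\begin{theorem}\label{thm_main}
Let $q\ge2$, $n\ge1$ and $1\le t\le\ell/2$. Put $k=\ell-1-t$, and let $p$ be the least prime with $p\ge n+\ell$. For every $\bma=(a_1,\ldots,a_t)\in[0,p-1]^t$, the code
$$
\cC(n;\bma)=\left\{\bmx\in\Sigma_q^n:\ S_r(\Phi_k(\tx))\equiv a_r\pmod p\ \text{ for all } r\in[t]\right\}
$$
corrects up to $t$ deletions in $\cR_\ell(\tx)$, with a decoder that uses $O(n)$ arithmetic operations. For some $\bma$, we have $\rho(\cC(n;\bma))\le t\log p=t\log n+O(1)$.
\end{theorem}
\begin{IEEEproof}
Compute $\bmy$ from $\cR'$ by Lemma~\ref{lem_merge}. Every deleted repeat has length at most $t\le\ell-t=k+1$. By Lemma~\ref{lem_loop}, $\Phi_k(\bmy)$ is obtained from $\Phi_k(\tx)$ by deleting at most $t$ zeros. These zeros occupy positions in $[n+\ell]$, so their labels are less than $n+\ell\le p$. Since $p>t$ and $|\tx|=n+2\ell$ is known, Lemma~\ref{lem_zeros} recovers $\Phi_k(\tx)$. Inverting $\Phi_k$ gives $\bmx$.

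The $p^t$ sets $\cC(n;\bma)$ partition $\Sigma_q^n$, so one of them has at least $q^n/p^t$ elements. By Bertrand's postulate, $p\le2(n+\ell)$. This gives the redundancy bound. Each decoding step is a scan of a sequence of length $O(n)$ or of the field $\mathbb{F}_p$, which gives the operation count.
\end{IEEEproof}

\subsection{The Case $\ell=2t-1$}
Here $k+1=t-1$, so Lemma~\ref{lem_loop}(ii) misses only repeats of length $t$. Such a repeat uses up all $t$ deletions, and the fixed-length difference map of \cite{JFSB17} handles it. Define $\Delta(\bmz)_j=z_j-z_{j-t}$, where symbols before the start of $\bmz$ count as $0$. Like $\Phi_k$, this map can be inverted from left to right.

\begin{theorem}\label{thm_boundary}
Let $q\ge2$, $n\ge1$, $t\ge2$ and $\ell=2t-1$. Put $k=t-2$, and let $p$ be the least prime with $p\ge n+\ell$. For all $\bma\in[0,p-1]^t$, $b\in[0,p-1]$ and $w\in[0,t]$, the code
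$$
\cC(n;\bma,b,w)=\left\{\bmx\in\Sigma_q^n:
\begin{array}{l}
S_r(\Phi_k(\tx))\equiv a_r\pmod p\ \text{ for all } r\in[t],\\
S_1(\Delta(\tx))\equiv b\pmod p,\\
\wt(\Phi_k(\tx))\equiv w\pmod{t+1}
\end{array}\right\}
$$
corrects up to $t$ deletions in $\cR_\ell(\tx)$, with a decoder that uses $O(n)$ arithmetic operations. For some $\bma$, $b$ and $w$, its redundancy is at most $(t+1)\log p+\log(t+1)=(t+1)\log n+O(1)$.
\end{theorem}
\begin{IEEEproof}
Compute $\bmy$ by Lemma~\ref{lem_merge}. By Lemma~\ref{lem_loop}(i), $\Phi_k(\bmy)$ is obtained from $\Phi_k(\tx)$ by deleting at most $t$ symbols. These symbols are all zero exactly when $\wt(\Phi_k(\bmy))\equiv w\pmod{t+1}$. In that case, decode as in Theorem~\ref{thm_main}.

Otherwise, Lemma~\ref{lem_loop}(ii) shows that some deleted repeat has length greater than $t-1$. It then has length $t$ and is the only one deleted. It copies the preceding $t$ symbols, so $\Delta(\tx)$ vanishes on it. For the same reason, each remaining symbol has the same symbol $t$ places before it in $\bmy$ as in $\tx$. Hence $\Delta(\bmy)$ is obtained from $\Delta(\tx)$ by deleting $t$ consecutive zeros. These zeros share a label $\lambda<n+\ell\le p$, and
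$$
t\lambda\equiv b-S_1(\Delta(\bmy))\pmod p .
$$
Since $p>t$, this determines $\lambda$. Reinserting the zeros and inverting $\Delta$ gives $\bmx$. The operation count is as before, and the redundancy bound holds because these $(t+1)p^{t+1}$ codes partition $\Sigma_q^n$.
\end{IEEEproof}

\begin{remark}
For $t\ge3$ we have $(t+1)p^{t+1}\le p^{t+2}\le p^{2t-1}$, and both primes in \cite[Theorem III.3]{YG26} are at least $p$. So Theorem~\ref{thm_boundary} implies the redundancy bound of that theorem for every $n$. For $t=2$ it recovers the non-binary bound $3\log n+O(1)$ of \cite[Theorem IV.3]{YG26}.
\end{remark}

\section{Conclusion}\label{sec_conclusion}
For $\ell\ge2t$, one invertible transform reduces the correction of deleted $\ell$-mers to the correction of deleted zeros. The hypothesis $\ell\ge2t$ is needed only to ensure that the deleted repeats have length at most $k+1$. That restriction cannot be removed from Lemma~\ref{lem_loop}(ii). In the periodic sequence $0^{k+1}1\,0^{k+1}1\cdots$, the context $0^k$ is followed alternately by $0$ and $1$, so the predictor errs in every period. Our argument does not decide whether redundancy $t\log n+O(1)$ is achievable for all $\ell/2<t<\ell$.

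\end{document}
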